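# EXACT SUPERSYMMETRIC SUM RULES FOR ELECTROMAGNETIC FORM FACTORS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the supersymmetry Ward identities for the one-particle matrix elements of a conserved current at arbitrary momentum transfer. In a massive $N=1$ multiplet of superspin $j$, all electric, magnetic and toroidal form factors are explicit combinations of $8j+2$ real functions, and the algebra implies no other relation. The solution extends to transitions between different multiplets. For a BPS multiplet and a current in an $N=2$ linear multiplet, only $2j+1$ functions survive. The magnetic form factors are then fixed by the electric ones, and the particle of highest spin $s$ has $g=1/s$.

## 1. Introduction.

Unbroken supersymmetry ties together the electromagnetic properties of superpartners. Ferrara and Remiddi [1] found that the fermion of a chiral multiplet has no anomalous magnetic moment. Bilchak, Gastmans and Van Proeyen [2] related the moments within a massive vector multiplet, and Ferrara and Porrati [3] obtained the dipole sum rule for any superspin. Giannakis, Liu and Porrati [4] extended it to all static multipoles.

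A multiplet of mass $M$ and superspin $j$ contains two particles of spin $j$ and one of each spin $j\pm\frac12$. Denote their electric and magnetic form factors by $\mathcal E_l$ and $\mathcal M_l$, and set $\nu=\pm(2j+1)$ for spin $j\pm\frac12$. The result of [4] is

$$
\begin{aligned}
\mathcal E^{\,j\pm\frac12}_l(0)&=\Big(1-\frac l\nu\Big)\mathcal E^{\,j}_l(0)-\frac l\nu\,\mathcal M^{\,j}_{l-1}(0),\\
\mathcal M^{\,j\pm\frac12}_l(0)&=\Big(1-\frac l\nu\Big)\mathcal M^{\,j}_l(0)+\frac l\nu\,\mathcal E^{\,j}_{l-1}(0).
\end{aligned}\tag{1}
$$

Nonzero momentum transfer was left open in [4], because the scalar partner $C$ of the current then enters. For BPS multiplets of $N=2$ supersymmetry, Giannakis and Liu [5] recovered the dipole part of (1), with the gyromagnetic ratio $g_j$ of the spin-$j$ particles undetermined. By contrast, Duff, Liu and Rahmfeld [6] had found $g_j=0$ for short $N=4$ multiplets from the asymptotic fields of supergravity solutions.

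Later work has mostly used on-shell superspace, where a current can be regarded as a massive leg [7]. The Ward identities for three massive legs have been solved in that language and applied to low spins [8,9], so our $N=1$ solution overlaps with these papers at the lowest superspins. Couplings to real massless quanta are studied in [8,10]. Current multiplets have also been used to constrain BPS particles in work announced by Córdova and Dumitrescu [11], with which we have not been able to compare in detail.

In this letter we find the complete sum rules for every superspin and every momentum transfer, with $C$ eliminated. Let $\vec q$ be the momentum transfer in the Breit frame, and set

$$
\tau=\frac{\vec q^{\,2}}{4M^2},\qquad c=\sqrt{1+\tau}.
$$

Each particle also has toroidal (anapole) form factors $\mathcal A_l$. All three kinds are defined in Eqn. (14) below. We show that they are given by real functions $f_l(\tau),v_l(\tau)$ with $0\le l\le2j$ and $m_l(\tau),u_l(\tau)$ with $1\le l\le 2j$. For the two spin-$j$ particles, labeled by $R=\pm1$,

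$$
\mathcal E^{\,j,R}_l=c f_l+R\tau v_l,\qquad
\mathcal M^{\,j,R}_l=c\,m_l+R\tau u_l,\qquad
\mathcal A^{\,j,R}_l=c\,u_l+R\,m_l .\tag{2}
$$

For the particles of spin $j\pm\frac12$,

$$
\begin{aligned}
\mathcal E^{\,j\pm\frac12}_l&=\Big(1-\frac l\nu\Big)f_l-\frac l\nu\,m_{l-1}-(l+2)\,k_l\,\tau\,m_{l+1},\\
\mathcal M^{\,j\pm\frac12}_l&=\Big(1-\frac l\nu\Big)m_l+\frac l\nu\,f_{l-1}+l\,k_l\,\tau\,f_{l+1},\\
\mathcal A^{\,j\pm\frac12}_l&=\Big(1-\frac l\nu\Big)u_l-\frac l\nu\,v_{l-1}-l\,k_l\,\tau\,v_{l+1},
\end{aligned}
\qquad
k_l=\frac{(\nu-l)(\nu-l-1)}{\nu(2l+1)(2l+3)} .\tag{3}
$$

Here $l$ runs up to twice the spin of the particle, and functions outside their stated range are zero. The $8j+2$ functions can be read off from the spin-$j$ particles alone:

$$
f_l=\frac{\mathcal E_l^{\,j,+}+\mathcal E_l^{\,j,-}}{2c},\quad
m_l=\frac{\mathcal M_l^{\,j,+}+\mathcal M_l^{\,j,-}}{2c},\quad
u_l=\frac{\mathcal A_l^{\,j,+}+\mathcal A_l^{\,j,-}}{2c},\quad
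v_l=\frac{\mathcal E_l^{\,j,+}-\mathcal E_l^{\,j,-}}{2\tau}.\tag{4}
$$

They also fix all off-diagonal matrix elements within the multiplet. Every choice of them solves the Ward identities, so no further sum rule follows from $N=1$ supersymmetry alone.

Our second result concerns a BPS multiplet and a current belonging to an $N=2$ linear multiplet, which is the setting of [5]. In this case

$$
m_l=u_l=v_l=0\qquad\text{for all } l \text{ and } \tau .\tag{5}
$$

The magnetic moments left free in [4,5] are therefore determined. In particular, a charged BPS multiplet has

$$
g_{j+\frac12}=\frac{2}{2j+1},\qquad g_j=0,\qquad g_{j-\frac12}=-\frac{2}{2j+1}.\tag{6}
$$

Thus the particle of highest spin $s=j+\frac12$ takes Belinfante's value $g=1/s$ [12].

We assume only that supersymmetry is unbroken and that the current lies in a linear multiplet whose one-particle matrix elements exist. No discrete symmetry or R-symmetry is required. Statements about static moments assume also that the form factors have finite limits at $\tau=0$.

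## 2. Derivation of the $N=1$ Sum Rules.

As in [3,4], we take matrix elements of the supersymmetry variations of the current multiplet. We do not expand in momenta. We solve the constraints on the matrix of $C$ exactly and then compute the current from it.

Normalize the supercharges by $\{Q_\alpha,Q_\beta^\dagger\}=(P^0+\vec\sigma\cdot\vec P)_{\alpha\beta}$, and write $d_\alpha O=[Q_\alpha,O\}$ and $\bar d_\alpha O=[Q^\dagger_\alpha,O\}$. A real linear multiplet is generated by a hermitian scalar $C$ with

$$
d_1d_2C=\bar d_1\bar d_2C=0,\qquad
(J^0+\vec\sigma\cdot\vec J\,)_{\alpha\beta}=\tfrac12[\bar d_\beta,d_\alpha]\,C .\tag{7}
$$

Its fermions are $d_\alpha C$ and $\bar d_\alpha C$. Current conservation and all remaining transformation rules follow from (7) and the algebra.

The states of a massive multiplet at rest form the product of a spin-$j$ space, with generators $\vec L$, and the Fock space of two fermionic oscillators $a_\alpha=Q_\alpha/\sqrt M$. We define

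$$
\vec\xi=\tfrac12a^\dagger\vec\sigma a,\qquad \vec S=\vec L+\vec\xi,\qquad N_\alpha=a_\alpha^\dagger a_\alpha,\qquad R=N_1+N_2-1 .
$$

Here $\vec S$ is the total spin. The spin-$j$ particles have $R=\pm1$, and those of spin $j\pm\frac12$ have $R=0$. For any vector we write $V_\pm=V^1\pm iV^2$, so that $\xi_+=a_1^\dagger a_2$ and $\xi_-=a_2^\dagger a_1$.

We first allow the initial multiplet $(M,j)$ and the final multiplet $(M',j')$ to differ. Choose the frame in which they move along the 3-axis with rapidities $-\chi$ and $\chi\neq0$. Label each state by the rest state from which it is boosted, and normalize it relativistically. From now on an operator symbol $O$ stands for the matrix $\langle p'|O(0)|p\rangle/(2\sqrt{MM'})$, and we use units with $MM'=1$.

A boost of rapidity $y$ multiplies $Q_1$ by $e^{y/2}$ and $Q_2$ by $e^{-y/2}$. Hence, on any such matrix $X$,

$$
\begin{aligned}
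d_\alpha X&=w_\alpha^{1/2}a_\alpha X-(-1)^Xw_\alpha^{-1/2}Xa_\alpha,\\
\bar d_\alpha X&=w_\alpha^{1/2}a^\dagger_\alpha X-(-1)^Xw_\alpha^{-1/2}Xa^\dagger_\alpha,
\end{aligned}
\qquad w_{1,2}=\sqrt{M'/M}\;e^{\pm\chi},\tag{8}
$$

where $(-1)^X$ is the parity of $X$ in the oscillators. When $j'-j$ is half-odd, bosonic operators have odd matrices. In that case we multiply every matrix on the right by $(-1)^{N_1+N_2}$, after which (8) holds again.

With $q^\mu=p'^\mu-p^\mu$, the quantities $\kappa_\alpha=w_\alpha-w_\alpha^{-1}$ satisfy

$$
\{d_\alpha,\bar d_\beta\}=\kappa_\alpha\delta_{\alpha\beta},\qquad
\kappa_{1,2}=q^0\pm q^3,\qquad \kappa_1\kappa_2=t\equiv(q^0)^2-(q^3)^2 .
$$

We take $t\ne0$.

Consider a single oscillator, drop its index, and let $U=w^{N-1/2}$. Since $\kappa\ne0$, the four matrices $U,a^\dagger,U^{-1},a$ form a basis. Equation (8) gives

$$
\begin{aligned}
dU&=\kappa a,& da^\dagger&=U^{-1},& dU^{-1}&=da=0,\\
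\bar dU^{-1}&=\kappa a^\dagger,& \bar da&=U,& \bar dU&=\bar da^\dagger=0 .
\end{aligned}\tag{9}
$$

On products of matrices built from the two oscillators,

$$
d_1(X_1X_2)=(d_1X_1)X_2,\qquad d_2(X_1X_2)=(-1)^{X_1}X_1\,d_2X_2,
$$

and likewise for $\bar d_\alpha$.

Expand $C$ in the sixteen products of basis matrices. By (9), $d_1d_2$ maps the four products $\{U_1,a_1^\dagger\}\times\{U_2,a_2^\dagger\}$ to independent matrices and annihilates the rest. The operator $\bar d_1\bar d_2$ does the same for $\{U_1^{-1},a_1\}\times\{U_2^{-1},a_2\}$. The constraints (7) therefore remove exactly these eight products.

For the other eight, $J_-=\bar d_2d_1C$ and $J_+=\bar d_1d_2C$ follow from (9). With $W=U_1U_2^{-1}$,

$$
\begin{array}{c|c}
C&J_-\\ \hline
W&t\,\xi_-\\
\xi_+&W^{-1}\\
U_1a_2&-\kappa_1a_1U_2\\
a_1^\dagger U_2^{-1}&\kappa_2U_1^{-1}a_2^\dagger
\end{array}
\qquad\qquad
\begin{array}{c|c}
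C&J_+\\ \hline
W^{-1}&t\,\xi_+\\
\xi_-&W\\
a_1U_2&-\kappa_2U_1a_2\\
U_1^{-1}a_2^\dagger&\kappa_1a_1^\dagger U_2^{-1}
\end{array}\tag{10}
$$

On the left $\bar d_1C=d_2C=0$, so $J_+=0$ and $(J^0,J^3)=\frac12(q^3,q^0)\,C$. On the right $d_1C=\bar d_2C=0$, so $J_-=0$ and $(J^0,J^3)=-\frac12(q^3,q^0)\,C$.

Each of the eight structures is multiplied by a matrix from the spin-$j$ space to the spin-$j'$ space. The only Lorentz transformations fixing both momenta are rotations about the 3-axis. Covariance thus requires only that $C$ commute with $S_3$, and the coefficient matrices are otherwise arbitrary. The first two rows occur for integer $j'-j$ and the last two for half-odd $j'-j$. This is the general solution for a transition between any two massive multiplets.

We now specialize to a single multiplet, for which our frame is the Breit frame. Put $x=\sinh\chi$. Then

$$
q^0=0,\quad q^3=2x,\quad \tau=x^2,\quad c=\cosh\chi,\quad t=-4\tau,\quad W=e^{\chi R}.
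$$

Write the general solution as

$$
C=\frac{F+G}{2x}\,W-\frac{F-G}{2x}\,W^{-1}+B_-\xi_++B_+\xi_- ,\tag{11}
$$

where $F,G,B_\pm$ act on the spin-$j$ space. The matrices $F$ and $G$ commute with $L_3$, while $B_\pm$ changes it by $\pm1$. From (10) we get $J^3=0$ and

$$
\begin{aligned}
J^0&=F\cosh(\chi R)+G\sinh(\chi R)+x\,(B_-\xi_+-B_+\xi_-),\\
J_\pm&=B_\pm e^{\pm\chi R}\pm2x\,(F\mp G)\,\xi_\pm .
\end{aligned}\tag{12}
$$

These formulas contain every matrix element within the multiplet. They commute with $R$, so the current does not connect the two spin-$j$ particles at any momentum transfer.

It remains to decompose (12) into multipoles (see [13] for the kinematics). For a particle of spin $s$, let $T_l(S)$ be the $33\cdots3$ component of the symmetric traceless product of $l$ spin operators. It is a monic polynomial of degree $l$ in $S_3$, and it vanishes as a matrix for $l>2s$. Tensors of different rank are orthogonal under the trace, so the $T_l$ are the discrete Chebyshev polynomials. Their recurrence [14] is

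$$
S_3T_l=T_{l+1}+\frac{l^2\,[(2s+1)^2-l^2]}{4(4l^2-1)}\,T_{l-1}.\tag{13}
$$

The $T_l$ span the diagonal matrices, and the $[S_\pm,T_l]$ span the matrices which change $S_3$ by $\pm1$. With $z=iq^3/M=2ix$, we may therefore define the form factors of the particle by

$$
J^0=\sum_{l=0}^{2s}\frac{z^l}{l!}\,\mathcal E_l\,T_l(S),\qquad
J_\pm=\sum_{l=1}^{2s}\frac{z^l}{l!}\,\frac il\,(\mathcal M_l\pm x\mathcal A_l)\,[S_\pm,T_l(S)].\tag{14}
$$

A rotation by $\pi$ about the 1-axis shows that they are even in $\chi$. Hermiticity, $J^0(\chi)^\dagger=J^0(-\chi)$ and $J_+(\chi)^\dagger=J_-(-\chi)$, then shows that they are real. At $\tau=0$, $\mathcal E_l$ and $\mathcal M_l$ are $M^l$ times the reduced moments of [4]. In particular $\mathcal E_0(0)=e$ and $\mathcal M_1(0)=ge/2$.

Expand the matrices in (11) in the same way:

$$
\begin{gathered}
F=\sum_l\frac{z^l}{l!}f_l\,T_l(L),\qquad G=x\sum_l\frac{z^l}{l!}v_l\,T_l(L),\\
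B_\pm=\sum_{l\ge1}\frac{z^l}{l!}\frac il\,(m_l\pm xu_l)\,[L_\pm,T_l(L)].
\end{gathered}\tag{15}
$$

For $R=\pm1$ we have $\vec\xi=0$, and (12) becomes $J^0=cF+RxG$ and $J_\pm=(c\pm Rx)B_\pm$. This is (2). Equation (4) follows, and it shows that the coefficients in (15) are real functions of $\tau$.

Conversely, arbitrary real functions of $\tau$ in (15) make (11) hermitian and covariant under the rotation by $\pi$. They therefore define a covariant solution of (7). This proves that the $8j+2$ functions are unconstrained.

For $R=0$, fix one of the two values of $\nu$. Let $\Pi$ project on the corresponding spin $s$, write $\langle X\rangle=\Pi X\Pi$, and abbreviate $T_l(S)$ to $T_l$. We need three identities, in which $\pm$ refers to vector components:

$$
\begin{gathered}
\langle T_l(L)\rangle=\Big(1-\frac l\nu\Big)T_l,\qquad
\langle[L_\mp,T_l(L)]\,\xi_\pm\rangle=\mp\, l(l+1)\,Y_l,\\
\langle T_l(L)\,\xi_\pm\rangle=\mp[S_\pm,Y_l],\qquad\text{where}\quad
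Y_l=\frac{T_{l+1}}{(l+1)\nu}-\frac l4\,k_{l-1}T_{l-1}.
\end{gathered}\tag{16}
$$

To prove the first, note that in the state with $S_3=\mu$ the probability of $\xi_3=\pm\frac12$ is $\frac12\pm\mu/\nu$. The expectation value of $T_l(L)$ is thus a polynomial in $\mu$ of degree at most $l$, in which $\mu^l$ has coefficient $1-l/\nu$. By the Wigner–Eckart theorem it is also a multiple of the monic polynomial $T_l$. This fixes the multiple for $l\le2s$. For $l>2s$ both sides vanish.

For the second identity, use $2\vec L\cdot\vec\xi=\text{const}+\nu\Pi$ on the states with $R=0$. It gives

$$
\begin{aligned}
{[L_-,T_l(L)]}\,\xi_++[L_+,T_l(L)]\,\xi_-&=\nu\,[\Pi,T_l(L)],\\
{[L_-,T_l(L)]}\,\xi_+-[L_+,T_l(L)]\,\xi_-&=\nu\,[\xi_3,[\Pi,T_l(L)]] .
\end{aligned}
$$

The first line vanishes between two projectors. The second then yields

$$
\langle[L_\mp,T_l(L)]\,\xi_\pm\rangle=\pm\nu\big(\langle\xi_3\rangle\langle T_l(L)\rangle-\langle\xi_3T_l(L)\rangle\big).\tag{17}
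$$

Now $\xi_3=S_3-L_3$ and $\langle\xi_3\rangle=S_3/\nu$. Apply (13) to $S$, with $(2s+1)^2=(\nu+1)^2$, and to $L$, with $(2j+1)^2=\nu^2$. Together with the first identity this gives

$$
\begin{aligned}
\langle\xi_3T_l(L)\rangle&=\frac1\nu\,T_{l+1}+\frac{l^2}4k_{l-1}T_{l-1},\\
\langle\xi_3\rangle\langle T_l(L)\rangle&=\frac{\nu-l}{\nu^2}\,T_{l+1}+\frac{\nu+l+1}{\nu}\,\frac{l^2}4k_{l-1}T_{l-1}.
\end{aligned}
$$

Substitution in (17) proves the second identity. The third follows from it for $l\ge1$, because

$$
\big[S_\pm,[L_\mp,T_l(L)]\,\xi_\pm\big]=l(l+1)\,T_l(L)\,\xi_\pm .
$$

For $l=0$ it is the statement $\langle\vec\xi\,\rangle=\vec S/\nu$.

Inserting (15) and (16) in (12), we obtain

$$
\begin{aligned}
\langle J^0\rangle&=\sum_l\frac{z^l}{l!}\Big[\Big(1-\frac l\nu\Big)f_l\,T_l-z\,(l+1)\,m_l\,Y_l\Big],\\
\langle J_\pm\rangle&=\sum_{l\ge1}\frac{z^l}{l!}\frac il\Big(1-\frac l\nu\Big)(m_l\pm xu_l)[S_\pm,T_l]
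+iz\sum_l\frac{z^l}{l!}(f_l\mp xv_l)[S_\pm,Y_l].
\end{aligned}\tag{18}
$$

Collecting the coefficient of each $T_l$, with $z^2=-4\tau$, gives the sum rules (3).

## 3. Derivation of the BPS Sum Rules.

Let $Q'_\alpha$ be a second supercharge, with $\{Q_\alpha,Q'_\beta\}=Z\epsilon_{\alpha\beta}$ and $\epsilon_{12}=1$. Denote its variations by $d'_\alpha$ and $\bar d'_\alpha$, and form the doublets $d^A=(d,d')$ and $\bar d^A=(-\bar d',\bar d)$. An $N=2$ linear multiplet [15] is generated by a real symmetric scalar $K^{AB}$ which commutes with $Z$ and obeys

$$
d^{(A}_\alpha K^{BC)}=\bar d^{(A}_\alpha K^{BC)}=0 .\tag{19}
$$

We choose the overall phase so that $C=K^{12}$ is hermitian. Among the components of (19) are

$$
d_\alpha K^{11}=0,\qquad 2d_\alpha C=-d'_\alpha K^{11},\qquad 2\bar d'_\alpha C=\bar d_\alpha K^{11}.
$$

The first two imply $d_1d_2C=0$. Thus $C$ generates an $N=1$ linear multiplet, whose current (7) is the current of the $N=2$ multiplet, and Section 2 applies. The last two, with $\{\bar d_\beta,d'_\alpha\}=0$, give an additional relation:

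$$
\bar d_\beta d_\alpha C=-\tfrac12\bar d_\beta d'_\alpha K^{11}=\tfrac12d'_\alpha\bar d_\beta K^{11}=d'_\alpha\bar d'_\beta C.\tag{20}
$$

A BPS multiplet has $|Z|=M$, and a common phase rotation of the supercharges sets $Z=M$. At rest, each of the operators $Q'_2-Q_1^\dagger$ and $Q'_1+Q_2^\dagger$ anticommutes with its adjoint, so both vanish on the multiplet. At rapidity $y$ we therefore have

$$
Q'_1=-\sqrt M\,e^{y/2}a_2^\dagger,\qquad Q'_2=\sqrt M\,e^{-y/2}a_1^\dagger .
$$

These are the expressions for $-Q_2^\dagger$ and $Q_1^\dagger$ at the *opposite* rapidity. Displaying the dependence of (8) on $\chi$, we find

$$
d'_1=-\bar d_2(-\chi),\quad d'_2=\bar d_1(-\chi),\quad
\bar d'_1=-d_2(-\chi),\quad\bar d'_2=d_1(-\chi).\tag{21}
$$

The off-diagonal components of (20) now say that $J_\pm=-\tilde J_\pm$, where $\tilde J_\pm$ is computed from the same matrix $C$ using the operators (8) at $-\chi$. Reversing $\chi$ in these operators exchanges $W$ and $W^{-1}$ in the first two rows of (10) and leaves $t$ unchanged. For the matrix (11) this gives

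$$
\tilde J_\pm=B_\pm e^{\mp\chi R}\mp2x\,(F\pm G)\,\xi_\pm .
$$

Adding (12), we obtain

$$
0=J_\pm+\tilde J_\pm=2B_\pm\cosh(\chi R)-4x\,G\,\xi_\pm .\tag{22}
$$

The blocks with $R=\pm1$ force $B_\pm=0$, and the block with $R=0$ then forces $G=0$. This proves (5). With the mass restored, the whole current is

$$
J^0=F\cosh(\chi R),\qquad \vec J=\frac iM\,F\;\vec\xi\times\vec q .\tag{23}
$$

The magnetic dipole operator is thus $e\vec\xi/M$, and $\langle\vec\xi\,\rangle=\vec S/\nu$ gives (6).

There is no further constraint on $F$. The flavor current multiplet of a free massive hypermultiplet solves all the $N=2$ Ward identities, with $j=0$ and $F=1$. The supercharges act only on the oscillators. Tensoring every matrix of this solution with any $F$ of the form (15) therefore gives a solution of superspin $j$. Exactly $2j+1$ real functions remain.

## 4. Discussion.

We first recover the static limit. If the form factors are finite at $\tau=0$, then so are $f_l,m_l,u_l$ by (4). So are the $v_l$, as one sees by solving the last line of (3) for spin $j+\frac12$ downward from $l=2j+1$. Equation (2) then gives equal static electric and magnetic moments for the two spin-$j$ particles, and (3) reduces to (1). This agrees with Eqn. (3) of [4]. The factor $l/2j$ in its Eqn. (24) should accordingly read $l/(2j+1)$.

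The terms omitted in [4] already give new relations at small momentum transfer. Define the charge radius by $\mathcal E_0=e\,(1-\frac16\vec q^{\,2}r^2+\cdots)$. For $j\ge\frac12$, Eqns. (3) and (2) imply

$$
r^2_{j+\frac12}-r^2_{j-\frac12}=\frac{(2j+1)\,g_j}{M^2},\qquad
\mathcal A_l^{\,j,+}(0)-\mathcal A_l^{\,j,-}(0)=2\mathcal M_l^{\,j}(0).\tag{24}
$$

The magnetic moments thus fix the splitting of the charge radii and of the toroidal moments.

The lowest superspins provide checks. For $j=0$ the fermion has $\mathcal E_0=\mathcal M_1=f_0$ and $\mathcal E_1=0$. Its Pauli and electric dipole form factors vanish identically, in agreement with [1].

For $j=\frac12$, the usual form factors of the vector particle are given by $cG_C=\mathcal E_0$, $cG_M=2\mathcal M_1$ and $cG_Q=\mathcal E_2$. Setting $\nu=2$ in (3) gives $\mathcal E_0=f_0-\frac23\tau m_1$, $2\mathcal M_1=f_0+m_1$ and $\mathcal E_2=-m_1$. Hence

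$$
G_C=G_M+\big(1+\tfrac23\tau\big)G_Q .\tag{25}
$$

At $\tau=0$ this is the relation of [2], which gives the quadrupole moment as $-(g-1)e/M^2$.

In a BPS multiplet the spin-$j$ particles have no magnetic form factors, and no particle has a diagonal toroidal form factor. For the highest spin $s=j+\frac12$, eliminating the $f_l$ leaves sum rules that involve this particle alone:

$$
\mathcal E_{2s}=0,\qquad
\mathcal M_l=\frac{l}{2s-l+1}\,\mathcal E_{l-1}+\frac{l\,(2s-l)}{(2l+1)(2l+3)}\,\tau\,\mathcal E_{l+1}.\tag{26}
$$

For $s=1$ they include $G_Q=0$ and $G_M=G_C$.

The hypothesis (19), which describes flavor currents, cannot be dropped. The $W$ boson of $N=2$ Yang–Mills theory, with $SU(2)$ broken to $U(1)$, is a BPS state with $g=2$ at tree level. By (6), the current that sources its photon cannot belong to an $N=2$ linear multiplet.

That theory does contain a gauge invariant linear multiplet, $K^{AB}\propto\epsilon^{\alpha\beta}d^A_\alpha d^B_\beta\,{\rm tr}\,\phi^2$ plus its conjugate, where $\phi$ is the adjoint scalar. Take the expectation value of $\phi$ to be real and along the third generator. Between $W$ states at tree level, the current of this multiplet is proportional to $\partial^\rho F^3_{\rho\mu}$, with $F^3$ the full non-abelian field strength. The Yang–Mills equations make this proportional to $\epsilon^{3bc}A^{b\,\rho}F^c_{\rho\mu}$, which is the minimal Proca current. It has $G_Q=0$ and $G_M=G_C$ at every momentum transfer, as (26) requires.

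## References.

[1] S. Ferrara and E. Remiddi, Phys. Lett. **53B** (1974) 347.

[2] C. L. Bilchak, R. Gastmans and A. Van Proeyen, Nucl. Phys. **B273** (1986) 46.

[3] S. Ferrara and M. Porrati, Phys. Lett. **B288** (1992) 85.

[4] I. Giannakis, J. T. Liu and M. Porrati, *Supersymmetric Sum Rules for Electromagnetic Multipoles*, hep-th/9803073.

[5] I. Giannakis and J. T. Liu, *N=2 Supersymmetry and Dipole Moments*, hep-th/9711173.

[6] M. J. Duff, J. T. Liu and J. Rahmfeld, Nucl. Phys. **B494** (1997) 161, hep-th/9612015.

[7] R. H. Boels and C. Schwinn, arXiv:1104.2280.

[8] A. Herderschee, S. Koren and T. Trott, arXiv:1902.07204.

[9] L. Engelbrecht, C. R. T. Jones and S. Paranjape, arXiv:2205.12982.

[10] B.-T. Chen, arXiv:2107.04864; T. Trott, arXiv:2608.04080.

[11] T. Dumitrescu, *Current Algebra Constraints on BPS Particles*, talk at Perimeter Institute (2016), PIRSA:16030131.

[12] F. J. Belinfante, Phys. Rev. **92** (1953) 997.

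[13] L. Durand, P. C. DeCelles and R. B. Marr, Phys. Rev. **126** (1962) 1882; C. Lorcé, arXiv:0901.4200.

[14] W. Gautschi, *Orthogonal Polynomials: Computation and Approximation*, Sec. 1.5, Oxford University Press (2004).

[15] P. Breitenlohner and M. F. Sohnius, Nucl. Phys. **B165** (1980) 483.
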